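\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\allowdisplaybreaks

\begin{document}

\title{Superintegrable systems of arbitrary order separable in parabolic or elliptic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all real potentials in the Euclidean plane that separate in parabolic or elliptic coordinates and have a further integral of motion, polynomial in the momenta of any order, in classical and in quantum mechanics. Besides the quadratically superintegrable potentials there are exactly two families. One separates in parabolic coordinates and has a fourth-order integral. The other separates in elliptic coordinates and exists only in quantum mechanics. Its integral has order four, except for one potential for which it has order three. This also solves the open third-order problem in elliptic coordinates.
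\end{abstract}

\maketitle

\section{Introduction}

Superintegrable systems in the plane have mostly been classified one order at a time. Here we treat all orders at once in two of the four separable coordinate systems. The Hamiltonian is
\be H=\tfrac12(p_1^2+p_2^2)+V(x,y),\ee
with $V$ real and smooth, and classical mechanics is included as the case $\hbar=0$. An integral of motion is a polynomial in the momenta that Poisson or Lie commutes with $H$. Separation of variables provides a second-order integral $Y$. We call an integral \emph{additional} if it is not a polynomial in $H$ and $Y$. In the coordinates studied here such an integral is independent of $H$ and $Y$ (Lemma \ref{lead}), so it exists exactly when the system is superintegrable.

The four families of quadratically superintegrable potentials were found in Ref.~\onlinecite{FMSUW}. The systematic study of third-order integrals began in Ref.~\onlinecite{GW}. In Cartesian\cite{Gravel} and polar\cite{TW} coordinates it produced potentials involving Painlev\'e transcendents, and the list of such systems of higher order is still growing.\cite{MW,MP}

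Less is known in the other two coordinate systems. Popper, Post and Winternitz\cite{PPW} proved that a real potential separable in parabolic coordinates and having a third-order integral is one of three quadratically superintegrable potentials, $V_1,V_2,V_3$ below. Tsiganov\cite{Ts} obtained the same three from addition theorems. For elliptic coordinates, Marchesiello, Post and \v Snobl\cite{MPS} proved a conjecture of Ref.~\onlinecite{MPW}: a third-order integral forces the potential to satisfy linear ODEs. They left the classification open, even at third order. We know of no classification beyond third order in either coordinate system.

Our aim is the complete list in both coordinate systems, with no restriction on the order. It is given in Theorems \ref{par}--\ref{third}. The only potentials in it that are not quadratically superintegrable belong to the families
\be\label{new} V_4=\frac{\alpha\xi+\beta\eta^{-2}+\gamma}{\xi^2+\eta^2},\qquad
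V_5=\alpha\left(\frac1r+\frac{d\,x}{ry^2}\right)+\frac{\beta}{y^2}+\frac{\hbar^2}{(x-d)^2},\ee
where $\xi,\eta$ are parabolic coordinates and $r^2=x^2+y^2$. The first is a St\"ackel transform\cite{HGDR} of a shifted singular oscillator, which explains its superintegrability. We have not found the second in the literature.

We use the canonical form of an integral due to Kalnins, Kress and Miller,\cite{KKM} and the linear compatibility condition of Ref.~\onlinecite{PW}. The conditions at double poles in Theorem \ref{rat} are closely related to the trivial monodromy conditions of Duistermaat and Gr\"unbaum.\cite{DG}

\section{The determining equations}

After a Euclidean transformation and a dilation, the coordinates are
\[
\begin{array}{lllll}
\text{parabolic:}& x=\frac12(\xi^2-\eta^2),& y=\xi\eta,& a(\xi)=\xi^2,& z=\xi,\\
\text{elliptic:}& x=1+\cosh\xi\cos\eta,\ & y=\sinh\xi\sin\eta,\ & a(\xi)=\cosh^2\xi,\ & z=e^\xi .
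\end{array}
\]
Put $\zeta=i\eta$, $w=z(\zeta)$ and $\lambda=a(\xi)-a(\zeta)$. The metric is $\lambda(d\xi^2-d\zeta^2)$, and a separable potential has the form
\be V=\frac{W_1(\xi)-W_2(\zeta)}{2\lambda}.\ee
Here $W_1$ is smooth and real on an interval of the real axis, and $W_2$ on an interval of the imaginary axis. Adding the same combination of $1$ and $a$ to both changes $V$ only by a constant.

\emph{Rational} will mean rational in $z$ and $w$. The set of zeros of $a'$ is denoted by $\Sigma$; it is $\{0\}$ or $\frac{i\pi}2\mathbb Z$. The components of $\lambda=0$ are called \emph{diagonals}. They are $\zeta=\pm\xi$ in the parabolic case and $\zeta=\pm\xi+i\pi k$ in the elliptic case, where there are four modulo $2\pi i$. Isometries of the plane permute them transitively.

Let $h=-i\hbar$, $\pi_1=h\partial_\xi$ and $\pi_2=h\partial_\zeta$. For $\hbar=0$ the $\pi_i$ are the canonical momenta. With $E=2H$ and $K=Y$ we have $\pi_i^2=F_i$, where
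\[F_1=a(\xi)E+K-W_1(\xi),\qquad F_2=a(\zeta)E+K-W_2(\zeta).\]
Every polynomial in the momenta can therefore be written uniquely as\cite{KKM}
\be\label{can} X=A+B\pi_1+C\pi_2+D\pi_1\pi_2 .\ee
The coefficients are functions of $\xi,\zeta$ and polynomials in $E,K$. The operators $E,K$ stand on the right and may be treated as parameters. For $f,g$ not containing $\pi_1$, define
\be T_1(f+g\pi_1)=(hf''+2F_1g'+F_1'g)+(2f'+hg'')\pi_1,\qquad {}'=\partial_\xi,\ee
and define $T_2$ in the same way. Since $(\pi_i^2-F_i)X=hT_iX$, the determining equation is
\be\label{det} T_1X=T_2X.\ee
If it holds, then $T_1X=[Y,X]/h$ is again an integral. The same statements hold for $\hbar=0$ with Poisson brackets.

Give $\pi_i$ weight one and $E,K$ weight two. The part $X^0$ of highest weight is the leading term of $X$. It solves (\ref{det}) with $h=0$ and $W_i=0$, and is a polynomial in $p_1,p_2$ and $L=xp_2-yp_1$. Its coefficients $A^0,\dots,D^0$ are thus rational, and their poles at finite $\xi,\zeta$ lie on diagonals. Subtracting a polynomial in $H$ and $Y$ from an additional integral, we may assume that $X^0$ is not a polynomial in $H^0$ and $Y^0$.

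\begin{lemma}\label{lead}
Under this assumption $(B^0,D^0)\ne0$, $T_1X^0\ne0$ and $T_1^2X^0\ne0$, where $T_1$ is taken with $h=0$ and $W_1=0$.
\end{lemma}
\pf If $T_1X^0=0$, then $F_1(B^0)^2$ and $F_1(D^0)^2$ are independent of $\xi$. They vanish at $K=-a(\xi)E$, so $B^0=D^0=0$. By symmetry $C^0=0$, and $A^0$ is constant in $\xi,\zeta$, contrary to the assumption. If $B^0=D^0=0$, then $T_1X^0$ is odd and $T_2X^0$ is even in $\pi_1$, so both vanish. Finally, if $T_1^2X^0=0$, then $T_1X^0$ is a nonzero polynomial $c(E,K)$. Then $X^0$ is a primitive of $c\,d\xi/2\pi_1$, which is impossible because this primitive is transcendental. \eop

In Cartesian coordinates, let $X_j$ be the part of degree $j$ of the Weyl symbol of $X$. It satisfies $p\cdot\nabla X_j=R_j$, where $R_j$ is built from $V$ and the $X_k$ with $k\geq j+2$. Killing tensors of valence $j$ are polynomials of degree at most $j$. Hence the derivatives of order $j+1$ of $X_j$ are linear combinations of derivatives of $R_j$, and $X$ is obtained from $V$ by quadratures. So $X$ continues analytically wherever $V$ does, away from the diagonals. It has moderate growth, meaning growth bounded in sectors by a power of the local parameter, wherever $V$ has.

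\begin{lemma}\label{ode}
If there is an additional integral, then each $W_i$ satisfies a linear ODE with rational coefficients and rational right-hand side. Every branch of $W_i$ has moderate growth at the points of $\Sigma$ and at $z=0,\infty$.
\end{lemma}
\pf Let $N$ be the order of $X$. The operator $\Omega=\partial_x\partial_{p_2}-\partial_y\partial_{p_1}$ commutes with $p\cdot\nabla$. Applying $\Omega^{N-1}$ to the equation for $X_{N-2}$ gives the linear compatibility condition\cite{PW}
\be\label{lcc}\Omega^{N-1}(\nabla V\cdot\partial_pX^0)=0 .\ee
Its principal symbol at a covector $k$ is a nonzero multiple of $k\cdot\partial_pX^0$, evaluated at $p=k^\perp$. The coefficient of $W_1^{(N)}$ is therefore a nonzero multiple of $\partial_{\pi_1}X^0|_{\pi_1=0}$, and so of $T_1X^0|_{\pi_1=0}$. This is not identically zero, because $T_1X^0$ is a nonzero integral of the free motion and $\pi_1=0$ is transversal to that motion.

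Clear denominators in (\ref{lcc}). The terms containing $W_1$ form a polynomial in $w$, and those containing $W_2$ form a polynomial in $z$. By interpolation,
\be\label{odeq}\sum_{j=0}^NP_j(z,w)\,W_1^{(j)}(\xi)=P(z,w),\qquad P_N\ne0,\ee
with polynomials $P_j$ and $P$. This holds for every complex $w$, and fixing $w$ gives the ODE.

For the growth, put $(t_1,t_2)=(\xi-\xi_0,\zeta-\xi_0)$ at $\xi_0\in\Sigma$, and $(t_1,t_2)=(z^{\pm1},w^{\pm1})$ at $z=0,\infty$. Replace $t_i$ by $\delta t_i$ and let $\delta\to0$. After affine changes of $x+iy$ and $x-iy$, which multiply the metric by a constant, the coordinates tend to separable coordinates with $a=\xi^2$ or $a=e^{\pm2\xi}$. Let $Y^*$ be the leading term of their second-order integral.

The space spanned by $X^0$ and the polynomials of order $N$ in $H^0,Y^0$ has a limit in the Grassmannian. By dimension, this limit contains some $X^*\notin\mathbb C[H^0,Y^*]$. Polynomials in $H^0,Y^0$ do not contribute to (\ref{odeq}). So the rescaled operator in (\ref{odeq}), suitably normalized, tends to the operator belonging to $X^*$. The leading coefficient of the latter is nonzero by the argument above. Thus (\ref{odeq}) with $t_2=ct_1$ and generic $c$ satisfies Fuchs' condition at $t_1=0$. \eop

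In particular $W_i$ is analytic except at isolated points. We work near a point of analyticity. This loses nothing, since the analytic pieces will turn out to be rational, and two rational functions that join smoothly are equal.

From now on $\hat X$ is an additional integral of least order, with complex coefficients allowed, and $X=T_1\hat X$. By Lemma \ref{lead}, $X^0$ is not a polynomial in $H^0,Y^0$. Suppose that continuation along a closed path, or a shift by $2\pi i$ in the elliptic case, reproduces $V$. It then changes $\hat X$ by an integral of lower order, that is, by a polynomial in $H$ and $Y$. It therefore reproduces $X$. Together with moderate growth this gives:
\be\label{star}\text{if $W_1,W_2$ are meromorphic on $\mathbb C$, or rational, then so is $X$ in both variables.}\ee

\section{The high-energy expansion}

Let $q^2=a+\kappa$, and let $S[W]=q+\epsilon S_1+\epsilon^2S_2+\cdots$ be the formal solution of
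\[S^2+\epsilon hS'=G,\qquad G=q^2-\epsilon^2W .\]
The $S_j$ with even $j$ change sign with $q$. Modulo total derivatives, the even orders are given by the WKB series $\sqrt G-\epsilon^2\hbar^2G'^2/(32G^{5/2})+O(\epsilon^4\hbar^4)$. A product of derivatives of $a$ of even total order is a polynomial in $a=q^2-\kappa$, of degree at most the number of factors. Integrating by parts, and omitting terms free of $W$, we find
\be\label{S}
S_2\equiv-\frac W{2q},\qquad S_4\equiv-\frac{W^2}{8q^3}+\rho_3W,\qquad
S_6\equiv-\frac{2W^3+\hbar^2W'^2}{32q^5}+\rho_5W^2+\tilde\rho_5W .
\ee
Here $\rho_k$ and $\tilde\rho_k$ are combinations of $q^{-k},q^{-k-2},\dots$ with coefficients polynomial in $\kappa$.

Write $[\![f(W)]\!]=f(W)-f(\tilde W)$. Suppose that $[\![S_2]\!]$, $[\![S_4]\!]$ and $[\![S_6]\!]$ have zero integral over a closed cycle, for all $\kappa$ in an open set. Then (\ref{S}) and differentiation in $\kappa$ give successively
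\be\label{per}
\oint\frac{[\![W]\!]}{q}\,d\xi=0,\qquad \oint\frac{[\![W^2]\!]}{q^3}\,d\xi=0,\qquad
\oint\frac{[\![2W^3+\hbar^2W'^2]\!]}{q^5}\,d\xi=0 .
\ee

Let $q_1,S^{(1)}$ and $q_2,S^{(2)}$ belong to $W_1(\xi)$ and $W_2(\zeta)$, with any choice of signs. In (\ref{can}), replace $E,K,\pi_i$ by $\epsilon^{-2},\kappa\epsilon^{-2},S^{(i)}/\epsilon$, and multiply by $\epsilon^N$, where $N$ is the order of $X$. The resulting series $\chi=\chi_0+\epsilon\chi_1+\cdots$ satisfies
\be\label{chi}\mathcal T_1\chi=\mathcal T_2\chi,\qquad
\mathcal T_1=\epsilon h\partial_\xi^2+2S^{(1)}\partial_\xi,\quad \mathcal T_2=\epsilon h\partial_\zeta^2+2S^{(2)}\partial_\zeta .\ee
By Lemma \ref{lead}, $q_2\partial_\zeta\chi_0$ is a nonzero solution of $(q_1\partial_\xi-q_2\partial_\zeta)f=0$. So for no fixed $\xi$ does it vanish identically in $\zeta$ and $\kappa$.

\begin{lemma}\label{transport}
Let $W_2$ be holomorphic in a disc $\Delta$, and continue $W_1$ along a path $\Gamma$. Assume that $q_1q_2\lambda\ne0$ on $\Gamma\times\Delta$ and that $\int d\xi/q_1$ stays sufficiently small along $\Gamma$. Put $\Pi=\sum\epsilon^j\Pi_j=\int_\Gamma S^{(1)}d\xi$. Then, for $\zeta$ in a smaller disc,
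\be\label{tr}\chi^{\rm end}=\exp\Big(\sum_{n\ge1}\frac{(\epsilon h)^{n-1}}{n!}\,\partial_\kappa^n\Pi\ \mathcal T_2^n\Big)\chi^{\rm start}.\ee
\end{lemma}
\pf Put $\rho(t)=\sum_{n\ge1}(\epsilon h)^{n-1}t^n\partial_\kappa^nS^{(1)}/n!$. Subtracting the Riccati equations at $\kappa+\epsilon ht$ and at $\kappa$ gives $\epsilon h(\rho'+\rho^2)+2S^{(1)}\rho=t$. Hence
\[\mathcal T_1-\mathcal T_2=\big(\epsilon h\partial_\xi+\epsilon h\rho(\mathcal T_2)+2S^{(1)}\big)\big(\partial_\xi-\rho(\mathcal T_2)\big).\]
The first factor is $2q_1+O(\epsilon)$, so it is injective and $\partial_\xi\chi=\rho(\mathcal T_2)\chi$. The operators $\rho(\mathcal T_2)$ at different $\xi$ commute, and integration gives (\ref{tr}).

The exponent in (\ref{tr}) is $s\mathcal T_2+O(\epsilon)$, with $s=\partial_\kappa\Pi_0$ small. The operator $\exp(s\mathcal T_2)$ is defined by solving $\partial_sf=\mathcal T_2f$ order by order along the flow of $2q_2\partial_\zeta$. It preserves holomorphic dependence on $\kappa$. \eop

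For $j\geq1$, the coefficient of $\epsilon^j$ in (\ref{tr}) reads
\be\label{rec}2q_2\,\partial_\zeta\chi_0^{\rm end}\ \partial_\kappa\Pi_j=\chi_j^{\rm end}-\Psi_j .\ee
Here $\Psi_j$ is a polynomial in the $\partial_\kappa^n\Pi_i$ with $n\geq1$ and $i<j$. Its coefficients are taken from the series $\mathcal T_2^k\exp(s\mathcal T_2)\chi^{\rm start}$.

Call a function \emph{exact} if it is the $\xi$-derivative of a rational function of $\kappa$ and $q$ with coefficients analytic in $\xi$.

\begin{lemma}\label{two}
Let $W$ and $\tilde W$ continue analytically along all paths avoiding $\Sigma$. If $\partial_\kappa[\![S_2]\!]$ and $\partial_\kappa[\![S_4]\!]$ are exact, then either $W=\tilde W$ or both are rational.
\end{lemma}
\pf Put $g=[\![W^k]\!]$ with $k=1$ or $2$. By (\ref{S}), $gq^{-2k-1}$ is exact. Taking the part odd in $q$, we get $gq^{-2k-1}=(Rq^{1-2k})'$ with $R$ rational in $\kappa$. That is,
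\[g=q^2R'-(k-\tfrac12)a'R .\]
A pole of $R$ in $\kappa$ that moves with $\xi$ would produce a pole on the right. At $q^2=0$ this is because a pole of order $m$ is multiplied by $-(m+k-\frac12)a'\neq0$. So the poles are fixed.

Let $\sum_iR_i(\kappa-\kappa_*)^{-i}$ be a principal part of $R$, and put $b=a+\kappa_*$. Then $bR_i'-(k-\frac12)b'R_i=-R_{i+1}'$. By descending induction, each $R_i$ is a combination of the powers $b^{k-1/2-j}$, $j\ge0$. This principal part contributes $R_1'$ to $g$. In the same way, the polynomial part of $R$ has coefficients polynomial in $a$, and it contributes $a'$ times a polynomial in $a$.

Since $g$ has no branch point outside $\Sigma$, only critical values $-\kappa_*$ of $a$ contribute. For these, $\sqrt b$ is $\xi$, $\cosh\xi$ or $\sinh\xi$. So $W-\tilde W$ and $W^2-\tilde W^2$ are rational, and the lemma follows. \eop

The next two lemmas apply to any integral with the stated properties.

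\begin{lemma}\label{pole}
Let $W_1,W_2,X$ be meromorphic, and let $X$ have a pole along $\zeta=\xi$ with leading coefficients $A_*,\dots,D_*$. Then $A_*D_*-B_*C_*\ne0$, and $S_j[W_1]-S_j[W_2]$ is exact for $j=2,4,6$. If $W_1,W_2,X$ are rational, then (\ref{per}) holds for $(W,\tilde W)=(W_1,W_2)$ on every cycle of the curve $q^2=a+\kappa$ over the $z$-plane.
\end{lemma}
\pf Let $m$ be the order of the pole, and write $\chi=(\xi-\zeta)^{-m}\big(u(\xi)+O(\xi-\zeta)\big)$. The terms of order $(\xi-\zeta)^{-m-1}$ in (\ref{chi}) give
\[\epsilon hu'+(S^{(1)}+S^{(2)})u=0 .\]
For $q_2=q_1$ this forces $u=0$. The two series $u$ with $q_2=-q_1$ are conjugate under $q\to-q$, so they vanish together or not at all.

The four series $u$ form a $2\times2$ matrix. It is obtained from $\left(\begin{smallmatrix}A_*&C_*\\B_*&D_*\end{smallmatrix}\right)\ne0$ by multiplying on both sides by invertible matrices. So it is antidiagonal with nonzero entries, which proves the first claim.

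For $q_2=-q_1$ we now have $S^{(1)}+S^{(2)}=-\epsilon h(\log u)'$. Write $u=\epsilon^nu_0(1+O(\epsilon))$. For $j\ge2$, the coefficient of $\epsilon^j$ on the right is the derivative of a rational expression in the coefficients of $u$. For even $j$, the coefficient on the left is $S_j[W_1]-S_j[W_2]$. This gives the other claims. \eop

Put $\nu=1$ in the parabolic case and $\nu=0$ in the elliptic case. Suppose that $W_1$ is rational and $F_1\sim fz^n$ as $z\to\infty$, with $n\geq2$ and $E,K$ generic. Put $\sigma=n/2-\nu$, and give $\pi_1$ the degree $n/2$ in $z$. Directly from the definition,
\be\label{top}T_1\big(\alpha z^\rho+\beta z^{\rho-n/2}\pi_1\big)=2\rho\big(f\beta z^{\rho+\sigma}+\alpha z^{\rho+\sigma-n/2}\pi_1\big)+\text{terms of lower degree}.\ee

\begin{lemma}\label{growth}
Let $W_1,W_2,X$ be rational and $\sigma>0$.
\begin{enumerate}
\item[(i)] $B$ and $D$ tend to zero as $z\to\infty$.
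\item[(ii)] If $X$ has poles on $\mu\geq1$ diagonals, counted modulo $2\pi i$, then $\sigma\le\mu$.
\item[(iii)] If moreover the coordinates are elliptic and $X$ is even or odd under $(\xi,\pi_1)\to(-\xi,-\pi_1)$, then $n\le\mu$, and $2n\le\mu$ for odd $n$.
\end{enumerate}
\end{lemma}
\pf Fix a generic $\zeta_0$. Let $\mathcal V_j$ be spanned by $\partial_\zeta^i(A+B\pi_1)$ and $\partial_\zeta^i(C+D\pi_1)$ at $\zeta_0$, for $0\le i<j$. By (\ref{det}), the union of the $\mathcal V_j$ is invariant under $T_1$. The degrees of its elements are bounded above. By (\ref{top}), $T_1$ raises every nonzero degree by $\sigma$. So all degrees lie in $\{0,-\sigma,-2\sigma,\dots\}$, which gives (i).

If $X$ has a pole, then $\dim\mathcal V_j=2j$ by the first claim of Lemma \ref{pole}. Each degree accounts for at most two dimensions, and for at most one if $n$ is odd. So $\mathcal V_j$ contains an element of degree at most $-(j-1)\sigma$, or at most $-(2j-1)\sigma$ if $n$ is odd. Its components are rational functions of $z$ with at most $\mu j+O(1)$ poles, and a nonzero one has as many zeros as poles. Letting $j\to\infty$ gives (ii). Under the hypothesis of (iii), the components vanish to the same order at $z=0$ as at $z=\infty$, which doubles the count. \eop

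In the elliptic case, apply (i) to $X^0$ at both $z=\infty$ and $z=0$, with $h=0$ and $W_i=0$. If $X^0$ had no pole on a diagonal, $B^0$ and $D^0$ would be Laurent polynomials in $z$ vanishing at both ends. This contradicts Lemma \ref{lead}. Thus
\be\label{haspole}\text{in the elliptic case $X^0$, and hence $X$, has a pole on some diagonal.}\ee

\section{The rational form of $W_1$ and $W_2$}

\begin{theorem}\label{rat}
If there is an additional integral, then $W_1$ and $W_2$ are rational, and their poles in the $\xi$-plane lie in $\Sigma$. At $\xi_0\in\Sigma$ each has an expansion $\sum_{j\ge-2}c_j(\xi-\xi_0)^j$ with
\be\label{loc}c_{-1}=0,\qquad c_{-2}c_1=0,\qquad c_{-2}(c_{-2}-2\hbar^2)c_3=0 .\ee
\end{theorem}
\pf We write $W=W_1$; the same arguments apply to $W_2$. When Lemma \ref{transport} is used near a point $\xi_0$, we first choose $\Delta$ with $a(\zeta)\ne a(\xi_0)$ on its closure, and then take the path small.

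\emph{Step 1. There are no singularities outside $\Sigma$.} By Lemma \ref{ode}, the singularities of $W$ are isolated. Take any branch near $\xi_0\notin\Sigma$. Use $u=a(\xi)-a(\xi_0)$ as a coordinate, and write $q^2=u-k$ with $k=-\kappa-a(\xi_0)$. Fix a small $u_1>0$. For $0<k<u_1$, let $\Gamma$ run from $u_1$ around $u=k$ and back, without enclosing $u=0$.

Along $\Gamma$, both $W$ and $X$ return to the same germs, while $q$ changes sign. The coefficients of $\chi^{\rm start}$ and $\chi^{\rm end}$ are holomorphic at $k=0$, and so is $\Pi_0$. By (\ref{rec}) and induction, every $\partial_\kappa\Pi_j$ extends meromorphically to $k=0$. Put
\[J_g(k)=\int_\Gamma\frac{g\,d\xi}q=-2\int_k^{u_1}\frac g{a'}\,\frac{du}{\sqrt{u-k}} .\]
By (\ref{S}), first $J_W'$ and then $J_{W^2}''$ are meromorphic at $k=0$.

Abel's inversion formula gives, for a fixed small $u_2>0$ and up to a function holomorphic at $u=0$,
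\[\partial_u^{\,n-1}\frac g{a'}=\frac1{2\pi}\int_u^{u_2}\frac{J_g^{(n)}(k)\,dk}{\sqrt{k-u}} .\]
This integral takes holomorphic functions to holomorphic functions. For $j\geq1$ it takes $k^{-j}$ to a multiple of $u^{1/2-j}$ plus a holomorphic function. Hence $W/a'=f_1(u)+u^{-1/2}f_2(1/u)$, with $f_1$ holomorphic and $f_2$ a polynomial. Likewise, the expansion of $W^2$ contains no negative integer powers of $u$. The integer powers in $(W/a')^2$ are $f_1^2+u^{-1}f_2(1/u)^2$, so $f_2=0$.

\emph{Step 2. $W$ is meromorphic on $\mathbb C$.} Let $\Gamma$ be a small circle around $\xi_0\in\Sigma$, based at $\xi$, and let $\kappa$ be large. Then $\Pi_0=0$. Let $\tilde W$ be the continuation of $W$ along $\Gamma$. Fix a generic $\zeta$. By (\ref{rec}) and induction, each $\partial_\kappa\Pi_j$ is a rational function of $\kappa,q_1,q_2$ with coefficients analytic in $\xi$.

Now $\partial_\xi\Pi=S[\tilde W]-S[W]$. Taking the part even in $q_2$, we see that Lemma \ref{two} applies. Either of its alternatives gives $\tilde W=W$. So $W$ is single-valued, and by Lemma \ref{ode} it is meromorphic.

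\emph{Step 3. $W_1$ and $W_2$ are rational.} In the parabolic case this follows from moderate growth at infinity. In the elliptic case $X$ is meromorphic by (\ref{star}). By (\ref{haspole}), we may assume that $X^0$ has a pole on $\zeta=\xi$. Since $X^0$ is periodic, it also has one on $\zeta=\xi+2\pi i$.

By Lemma \ref{pole}, any two of $W_1(\xi)$, $W_2(\xi)$, $W_2(\xi+2\pi i)$ satisfy the hypothesis of Lemma \ref{two}. So $W_2$, and then $W_1$, has period $2\pi i$. By Lemma \ref{ode} both are rational, and by (\ref{star}) so is $X$.

\emph{Step 4. The poles are at most double.} Suppose $W\sim ct^{-\ell}$ with $t=\xi-\xi_0$, $c\neq0$ and $\ell\ge3$. Put $Z=B+D\pi_2$, which is nonzero by Lemma \ref{lead}. Eliminating $A+C\pi_2$ from (\ref{det}) gives
\[2\partial_\xi(2F_1\partial_\xi+F_1')Z=(T_2-h\partial_\xi^2)^2Z .\]
Give $t,K,\pi_2$ the weights $-1,\ell,\ell/2$, and give $E,\zeta$ weight zero. The left operator raises weights by $\ell+2$ and the right one by less. So a nonzero component $Z^*$ of the highest-weight part of $Z$ satisfies
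\[\partial_t\big(2(K-ct^{-\ell})\partial_t+\ell ct^{-\ell-1}\big)Z^*=0 .\]
Here $Z^*$ is a finite sum of multiples of $K^it^{\rho+\ell i}$. In the term with the highest power of $K$, the exponent of $t$ must be $0$ or $1$. In the term with the lowest power of $K$, it must be $\ell/2$ or $\ell+1$. This is impossible, since the exponent increases with $i$.

\emph{Step 5. The conditions (\ref{loc}).} On the circle of Step 2 we now have $\chi^{\rm end}=\chi^{\rm start}$. By (\ref{rec}) and induction, $\partial_\kappa\Pi_j=0$ for all $j$. Since $\Pi_j\to0$ as $\kappa\to\infty$, all $\Pi_j$ vanish. So (\ref{per}) holds on this circle with $\tilde W=0$. Its leading terms for large $\kappa$ say that $W$, $W^2$ and $2W^3+\hbar^2W'^2$ have no residue at $\xi_0$. These are the conditions (\ref{loc}). \eop

\section{The list of superintegrable potentials}

Potentials are listed up to Euclidean transformations and an additive constant. Besides (\ref{new}), we need the quadratically superintegrable potentials\cite{FMSUW}
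\begin{align*}
V_0&=\alpha\big((x-d)^2+y^2\big)+\frac\beta{(x-d)^2}+\frac\gamma{y^2},&
V_1&=\alpha(4x^2+y^2)+\beta x+\frac\gamma{y^2},\\
V_2&=\frac\alpha r+\frac\beta{y^2}+\frac{\gamma x}{ry^2},&
V_3&=\frac{\alpha\xi+\beta\eta+\gamma}{\xi^2+\eta^2}.
\end{align*}

\subsection{Parabolic coordinates}

\begin{theorem}\label{par}
In classical or quantum mechanics, a real potential separable in parabolic coordinates has an additional integral of some order if and only if it is $V_1$, $V_2$, $V_3$ or $V_4$. The potential $V_4$ has one of order four.
\end{theorem}
\pf The integral for $V_4$ is constructed in Appendix \ref{four}. For the converse, Theorem \ref{rat} gives
\[W_i=b_i\xi^{-2}+e_i+o_i,\qquad b_i\,o_i'(0)=0,\]
with even polynomials $e_i$ and odd polynomials $o_i$. By reality, $o_1$ has real coefficients and $o_2$ has imaginary ones.

Suppose that $X$ has a pole on a diagonal, which we may take to be $\zeta=\xi$. Apply (\ref{per}) on a large circle and expand in $\kappa$. The integral $\oint gq^{-2k-1}d\xi$ vanishes for all $\kappa$ exactly when $g$ contains none of the powers $\xi^{2k},\xi^{2k+2},\dots$. The first two identities therefore give
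\be\label{p2}e_1=e_2=e,\qquad 2(b_1-b_2)\,e\,\xi^{-2}+o_1^2-o_2^2\ \text{ contains no positive powers of }\xi .\ee

\emph{Case 1. Both $W_i$ have degree at most two.} Let $\beta_i$ be the coefficient of $\xi^2$ in $W_i$. If $X$ has a pole on a diagonal, then $\beta_1=\beta_2$ by (\ref{p2}).

Otherwise $X$ is a Laurent polynomial in $\xi,\zeta$, and $X^0$ is a polynomial. Give $\pi_1$ degree one in $\xi$, and $\pi_2$ degree one in $\zeta$. Take the terms of $X$ of highest degree $\rho_1$ in $\xi$, and among them those of highest degree $\rho_2$ in $\zeta$. Then $T_1^2X=T_2^2X$ and (\ref{top}) give $\rho_1^2(E-\beta_1)=\rho_2^2(E-\beta_2)$. Since $(B^0,D^0)\ne0$, we have $\rho_1\geq1$, so again $\beta_1=\beta_2$.

After subtracting $\beta_1a$, each $W_i$ is a constant plus a multiple of either $\xi$ or $\xi^{-2}$. This gives $V_2$, $V_3$ or $V_4$.

\emph{Case 2. The larger degree is $n\ge3$.} After a reflection it is the degree of $W_1$. By Lemma \ref{growth}(i), $B^0$ and $D^0$ vanish at $\xi=\infty$, so they are not both polynomials. Hence $X$ has a pole on a diagonal, and (\ref{p2}) holds. Lemma \ref{growth}(ii) with $\mu\le2$ gives $n\le6$.

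If $o_1=o_2=0$, then $\deg e\geq4$ and (\ref{p2}) gives $b_1=b_2$. So $W_1=W_2$ is even, and we obtain $V_1$.

Otherwise let $k$ be the larger degree of the $o_i$. By reality, $o_1^2-o_2^2$ has degree $2k$. So $b_1\ne b_2$ and $\deg e=2k+2\le6$. As $k$ is odd, $k=1$. We may then write $W_i=\beta\xi^4+\alpha_i\xi+b_i\xi^{-2}$ with $\beta\ne0$. The coefficient of $\xi^2$ in (\ref{p2}) and that of $\xi^6$ in the third identity (\ref{per}) give
\[2\beta(b_1-b_2)+\alpha_1^2-\alpha_2^2=0,\qquad \beta(b_1-b_2)+\alpha_1^2-\alpha_2^2=0 .\]
This contradicts $b_1\ne b_2$. \eop

For $\alpha\beta\ne0$, the potential $V_4$ is not one of $V_1,V_2,V_3$. By the theorem of Ref.~\onlinecite{PPW} recalled in the Introduction, four is then the least order of an additional integral.

\subsection{Elliptic coordinates}

\begin{theorem}\label{ell}
In classical or quantum mechanics, a real potential separable in elliptic coordinates with foci $(0,0)$ and $(2d,0)$, $d\neq0$, has an additional integral of some order if and only if it is $V_0$, $V_2$ or $V_5$. The potential $V_5$ has one of order four. For $\hbar=0$ it is a special case of $V_2$.
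\end{theorem}
\pf The integral for $V_5$ is constructed in Appendix \ref{four}. For the converse take $d=1$. By Theorem \ref{rat}, each $W_i$ is a Laurent polynomial in $z$ plus a combination of
\[\frac1{\sinh^2\xi},\quad\frac1{\cosh^2\xi},\quad\frac{\cosh\xi}{\sinh^2\xi},\quad\frac{\sinh\xi}{\cosh^2\xi}.\]
Let $g^+$ and $g^-$ denote the parts of a function $g$ that are even and odd in $z$.

Let $g$ be rational with poles only on $|z|=1$ and at $z=0,\infty$. If $gq^{-2k-1}d\xi$ has no periods, then
\be\label{cyc}g^-=O(z^{2k-1})\ \text{ as }z\to\infty,\qquad g^+\text{ is a Laurent polynomial in $z$, odd in }\xi .\ee
The first statement also holds at $z=0$, with $1/z$ in place of $z$. To prove it, integrate over a large circle and expand in $\kappa$. This gives $\oint g\cosh^{-2k-1-2j}\xi\,d\xi=0$ for all $j\ge0$. For the second, integrate over $|z|=2$ and expand in $1/\kappa$. This gives $\oint g\cosh^{2j}\xi\,d\xi=0$ for all $j\geq0$. So $z^{2j}$ and $z^{-2j}$ have opposite coefficients in the expansion of $g$ at infinity, and the expansion of $g^+$ terminates.

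\emph{Step 1. After an isometry, $W_1=W_2$ is even.} By (\ref{haspole}), we may assume that $X$ has a pole on $\zeta=\xi$. Then (\ref{cyc}) holds for $W_1-W_2$ with $k=0$, and for $W_1^2-W_2^2$ with $k=1$.

Let $e_i$ and $o_i$ be the parts of $W_i$ that are even and odd in $\xi$. For real $\xi$, the functions $e_1^\pm,e_2^\pm,o_1^\pm$ are real and $o_2^\pm$ are imaginary. The $o_i^+$ are Laurent polynomials. The case $k=0$ gives
\[e_1^+=e_2^+,\qquad e_i^-=e+b_i\frac{\cosh\xi}{\sinh^2\xi},\qquad o_i^-=\tilde b_i\frac{\sinh\xi}{\cosh^2\xi},\]
with a common Laurent polynomial $e$, with $\tilde b_1$ real and with $\tilde b_2$ imaginary. The case $k=1$ gives
\be\label{sq}(e_1^-)^2-(e_2^-)^2+(o_1^+)^2-(o_2^+)^2+(o_1^-)^2-(o_2^-)^2=0 .\ee
The fourth-order poles in (\ref{sq}) give $b_1^2=b_2^2$ and $\tilde b_1^2=\tilde b_2^2$, so $\tilde b_1=\tilde b_2=0$.

Suppose that some $o_i^+$ is nonzero. Then $(o_1^+)^2-(o_2^+)^2\neq0$ by reality, so (\ref{sq}) forces $e\ne0$. The part of $(W_1^2-W_2^2)^-$ that is odd in $\xi$ equals $2(o_1^+e_1^--o_2^+e_2^-)$, and it is $O(z)$. Its two terms are real and imaginary respectively, so each is $O(z)$. This is false, because $o_i^+$ has degree at least two and $e_i^-$ at least one.

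So the $W_i$ are even, and (\ref{sq}) gives $e_2^-=\pm e_1^-$. The sign is changed by the isometry $\zeta\to\zeta+i\pi$. We may thus write $W_1=W_2=W$.

\emph{Step 2. The possible $W$.} The map $(\xi,\pi_1)\to(-\xi,-\pi_1)$ now preserves (\ref{det}). Replace $X$ by its even or odd part, chosen so that the leading term is not a polynomial in $H^0,Y^0$. By (\ref{haspole}) and Lemma \ref{growth}(iii), either $W=O(z^2)$, or $W$ has degree four and $X$ has poles on all four diagonals.

Put $s=\cosh\xi$ and $t=\cosh\zeta$, so that $x=1+st$, $r=s+t$ and $y^2=(s^2-1)(1-t^2)$. Up to a constant, the correspondence between $W$ and $2V$ is
\[s^4\mapsto(x-1)^2+y^2,\quad s\mapsto\frac1r,\quad\frac1{s^2-1}\mapsto\frac1{y^2},\quad\frac s{s^2-1}\mapsto\frac x{ry^2},\quad\frac1{s^2}\mapsto-\frac1{(x-1)^2}.\]

If $W$ has degree four, apply (\ref{cyc}) to the pair $W(\xi)$, $W(\xi+i\pi)$. It gives $W^-=O(z^{-1})$, so $W^-$ is a multiple of $s/(s^2-1)$. It also gives $W^+W^-=O(z)$, so $W^-=0$. We obtain $V_0$.

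If $W=O(z^2)$, then modulo $1$ and $a$,
\[W=\alpha s+\frac{\beta+\gamma s}{s^2-1}-\frac c{s^2}.\]
Near $\xi_0=i\pi/2$ we have $s=i\sinh(\xi-\xi_0)$ and $c_{-2}=c$. The odd part of $W$ there is $(\alpha-\gamma)s-\gamma s^3+\cdots$. By (\ref{loc}), either $c=0$, or $\alpha=\gamma=0$, or $\alpha=\gamma$ and $c=2\hbar^2$. These cases give $V_2$, $V_0$ and $V_5$. \eop

\subsection{Third-order integrals in elliptic coordinates}

If $\hbar\alpha=0$, then $V_5$ is a special case of $V_0$ or $V_2$. The following theorem therefore completes the third-order classification.

\begin{theorem}\label{third}
Let $\hbar\alpha\ne0$. Then $V_5$ has no additional integral of order one or two. It has one of order three if and only if $\beta=\hbar^2/2$ and $\alpha d=\pm\hbar^2/2$. Up to the reflection $(x,d)\to(-x,-d)$, this is the potential
\be V_6=\hbar^2\left(\frac1{(x-d)^2}+\frac1{2r(r+x)}-\frac1{2dr}\right).\ee
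\end{theorem}
\pf The integral for $V_6$ is given in Appendix \ref{three}. For the converse take $d=1$, and suppose that $\hat X$ has order $N\le3$.

A pole of $\hat X^0$ on $\zeta=\pm\xi+i\pi$ would give a pole of $X^0=T_1\hat X^0$. By (\ref{cyc}), $W^-$ would then vanish at infinity, contrary to $\alpha\ne0$. So $\hat X^0$ stays bounded as we approach these diagonals with $E$ and $K$ fixed.

These diagonals are the lines $x\pm iy=0$. On the sheet $\pi_2\approx\mp\pi_1$ on which $p$ is unbounded, $p$ tends to infinity in an isotropic direction and $L\to0$. Both isotropic directions occur. The quantity $K'=L^2-2Lp_2$ is a combination of $E$ and $K$, independent of $E$, so $L\sim-K'/2p_2$.

Write $\hat X^0=\sum_jL^jf_{N-j}(p)$, with $f_k$ homogeneous of degree $k$. Boundedness requires $f_N$ to vanish in the isotropic directions. For $N=3$, write $f_3=p^2l(p)$. Then $El-K'f_2/2p_2$ must also vanish there for all $E,K'$, so $l=0$ and $f_2$ is a multiple of $p^2$. Thus
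\[\hat X^0=L^{N-1}(k_0L+k_1p_1+k_2p_2)+k_3L^{N-2}p^2,\]
where only $k_0$ occurs if $N=1$.

The potential has a pole along $x=1$. Near $y=0$ its two branches behave like $c/y^2$ with $c=\beta\pm\alpha$, and at least one of these is nonzero. So the principal symbol of (\ref{lcc}) vanishes on the conormals of both lines. For $N=3$, the line $y=0$ gives $k_3=0$. The line $x=1$ gives $k_1=0$ and $Nk_0+(N-1)k_2=0$. For $N\le2$ this makes $\hat X^0$ a polynomial in $H^0,Y^0$, which is excluded. For $N=3$ we may take $\hat X^0=L^3-\frac32L^2p_2$.

Now use the equations (\ref{cub}) of Appendix \ref{three} near $y=0$, on either branch. The coefficient of $p_2^3$ in $\hat X^0$ is $\phi=x^3-\frac32x^2$. We have $V_x=O(1)$, and the first equation gives $g_1=O(y^{-2})$ and $g_2=3\phi c\,y^{-2}+O(y^{-1})$. The terms in $y^{-5}$ of the second equation give $\phi c^2=\hbar^2\phi c$. So the distinct numbers $\beta\pm\alpha$ are $0$ and $\hbar^2$ in some order. \eop

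\section{Conclusions}

Theorems \ref{par} and \ref{ell} have the following consequence.

\begin{corollary}
A superintegrable system in the real Euclidean plane that separates in parabolic or elliptic coordinates has an algebraic potential and an additional integral of order at most four. The bound is attained. In classical mechanics and elliptic coordinates, order two always suffices.
\end{corollary}

Thus Painlev\'e transcendents and elliptic functions are absent at every order, as Refs.~\onlinecite{PPW} and \onlinecite{MPS} found at order three. The reducibility theorem of Ref.~\onlinecite{PPW}, on the other hand, does not extend. It fails at order four in parabolic coordinates, and already at order three in elliptic coordinates. The elliptic exception arises because $\partial_xV_2=(\gamma-\alpha x)/r^3$ vanishes on an entire line. The term $\hbar^2/(x-d)^2$ can be placed on that line without violating (\ref{loc}).

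Reality of the potential was not used in Theorem \ref{rat}, but it was used in Theorems \ref{par} and \ref{ell}. We have not classified the complex potentials.

\appendix

\section{The fourth-order integrals}\label{four}

Let $M_i=\frac12\hbar^2\partial^3+2F_i\partial+F_i'$ and $\mathcal L_i=2\partial M_i$, acting in $\xi$ for $i=1$ and in $\zeta$ for $i=2$.

\begin{lemma}
Let $D\ne0$ be a polynomial of degree $k$ in $E,K$, with coefficients depending on $\xi,\zeta$. If $\mathcal L_1D=\mathcal L_2D$, then there is an additional integral of order $2k+2$.
\end{lemma}
\pf By hypothesis, the equations $2A_\xi=M_2D$ and $2A_\zeta=M_1D$ have a solution $A$ of degree at most $k+1$ in $E,K$. For $\hbar=0$, the function $A+D\pi_1\pi_2$ solves (\ref{det}).

For $\hbar\ne0$, regard $E$ as a number and put $\Lambda_i=\pi_i^2+W_i-Ea$. Write $P\circ Q=\frac12(PQ+QP)$. The four maps $\mathrm{ad}_i=[\Lambda_i,\cdot\,]/h$ and $\mathcal K_i=\Lambda_i\circ(\cdot)$ commute. For a function $f$, direct calculation gives
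\[\mathrm{ad}_if=2(\partial_if)\circ\pi_i,\qquad \mathrm{ad}_i(f\circ\pi_i)=M_if,\]
where $K$ in $M_i$ is read as $\mathcal K_i$.

Put $Z_0=A+(D\circ\pi_1)\circ\pi_2$ and $Z_1=2D_\zeta\circ\pi_1$, reading $K$ as $\mathcal K_1$ applied last. Then $(\mathrm{ad}_1-\mathrm{ad}_2)Z_0=(\mathcal K_1-\mathcal K_2)Z_1$. Since $\Lambda_1-\Lambda_2=\lambda(2H-E)$, this says
\[\lambda(2H-E)\big(Z_0-\tfrac h2Z_1\big)=\big(Z_0+\tfrac h2Z_1\big)\lambda(2H-E).\]
Expand in powers of $E$, and substitute $2H$ for $E$ on the right of each term. The right side becomes zero, so $Z_0-\frac h2Z_1$ becomes an operator commuting with $H$. The coefficient of $\pi_1\pi_2$ in its leading term is the part of $D$ of degree $k$, which is nonzero. \eop

For $V_4$ we have $W_1=2\alpha\xi+2\gamma$ and $W_2=2\beta\zeta^{-2}$. Then $\mathcal L_1(E\xi-\alpha)=16E(E\xi-\alpha)$ and $\mathcal L_2\zeta=16E\zeta$. So the lemma applies with
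\[D=(E\xi-\alpha)\zeta .\]

For $V_5$ with $d=1$, we have $W_1=W_2=(2\alpha s^3+2\beta)/(s^2-1)-2\hbar^2s^{-2}$, where $s=\cosh\xi$. Put $\varphi=s^2-1$. Then $\mathcal L_1(f\sinh\xi)=(\mathcal M_sf)\sinh\xi$, where
\[\mathcal M_sf=\partial_s\big(\hbar^2\varphi\,\partial_s^3(\varphi f)+4\Phi f_s+2\Phi_sf\big),\qquad \Phi=\varphi F_1+\tfrac14\hbar^2(s^2+2).\]
Explicitly,
\[\Phi=Es^4-2\alpha s^3+m_2s^2+(m+3\hbar^2)-2\hbar^2s^{-2},\]
with $m=-K-2\beta-\frac12\hbar^2$ and $m_2=K-E+\frac14\hbar^2$. It follows that $\mathcal M_ss^{-2}=24ms^{-4}+4m_2s^{-2}$.

Let $t=\cosh\zeta$. Taylor expansion at $s=t$ shows that the term containing $\varphi\,\partial_s^3\varphi$ and the quartic part of $\Phi$ contribute equally to $\mathcal M_s(s-t)^{-2}$ and to $\mathcal M_t(s-t)^{-2}$. For the quartic part, this is a form of Euler's addition theorem, used for the same purpose in Ref.~\onlinecite{Ts}. The last term of $\Phi$ gives
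\[(\mathcal M_s-\mathcal M_t)(s-t)^{-2}=24\hbar^2(s^{-2}t^{-4}-s^{-4}t^{-2}).\]
So the lemma applies with
\[D=\sinh\xi\,\sinh\zeta\left(\frac m{(s-t)^2}+\frac{\hbar^2}{s^2t^2}\right).\]
In both cases $D$ has degree one in $E,K$, and the integral has order four.

\section{The third-order integral}\label{three}

The even and odd parts of the Weyl symbol of an integral are separately integrals. Let $X^0$ be a cubic in $p_1,p_2,L$. The symbol $X^0+g\cdot p$ defines an integral exactly when
\be\label{cub}p\cdot\nabla(g\cdot p)=\nabla V\cdot\partial_pX^0,\qquad g\cdot\nabla V=\tfrac14\hbar^2X^0(\nabla)V .\ee
Here $X^0(\nabla)$ is obtained by replacing $p$ by $\nabla$, with the coefficients written on the left.

We set $\hbar=1$; in general $V$ and $g$ are both multiplied by $\hbar^2$. Use polar coordinates, with $\tau=\tan(\theta/2)$. Then $p\cdot\nabla=p_r\partial_r+r^{-2}L\partial_\theta+r^{-3}L^2\partial_{p_r}$. For $X^0=L^3$ and $X^0=L^2p_2$, the operator $X^0(\nabla)$ is $\partial_\theta^3+3r\partial_r\partial_\theta-2\partial_\theta$ and $(\partial_\theta^2+r\partial_r)\partial_y$ respectively.

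The potential $U=\gamma/r+(1+\tau^2)/4r^2$ is the potential $V_{2,b}$ of Ref.~\onlinecite{PPW}. Substitution in (\ref{cub}) shows that it has the integrals
\[X_a=L^3+\tfrac34(\tau^2-2)L,\qquad
X_b=L^2p_2+\frac\tau2p_r+\left(\frac{1-3\tau^2}{4r}+\gamma(1+\cos\theta)\right)L-\frac34p_2 .\]
Take $\gamma=-1/2d$, so that $V_6=U+(x-d)^{-2}$. Put $X^0=L^3-\frac32dL^2p_2$, and write $X_a-\frac32dX_b=X^0+g_U\cdot p$. Since $\partial_{p_1}X^0=-3yL(L-dp_2)$, the potential $(x-d)^{-2}$ satisfies (\ref{cub}) with the same $X^0$ and with $g\cdot p=3y^2L/(x-d)^2$.

The equations (\ref{cub}) are additive in the pair $(V,g)$, except for the product $g\cdot\nabla V$. It remains to check that the cross terms cancel, that is,
\[-\frac{2g_{U,1}}{(x-d)^3}+\frac{3y^2\,U_\theta}{(x-d)^2}=0 .\]
This holds because $g_{U,1}=\frac32(x-d)\tau^3/(1+\tau^2)$ and $y^2U_\theta=\tau^3/(1+\tau^2)$. Hence $V_6$ has the integral with Weyl symbol
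\[L^3-\frac{3d}2L^2p_2+\hbar^2\left[\left(\frac{3y^2}{(x-d)^2}-\frac34\tau^2\cos\theta-\frac{3d(1-3\tau^2)}{8r}\right)L-\frac{3d}4\tau p_r+\frac{9d}8p_2\right].\]
Its order is odd, so it is not a polynomial in $H$ and $Y$.

\end{document}
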